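\documentclass[1p,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\M}{\operatorname{M}}

\begin{document}

\begin{frontmatter}
\title{\textbf{A short enumeration of lozenge tilings of a hexagon with a shamrock on the symmetry axis}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai and Rohatgi, and independently Ciucu, found a product formula for the number of lozenge tilings of a symmetric hexagon with a shamrock removed at any position on its axis. We give a short, self-contained proof. Building half of the region row by row expresses the partial tiling numbers as determinants of polynomials. This one computation both reduces the shamrock to a triangle and counts the tilings for the triangle. It treats the eight halved hexagons of Lai and Rohatgi together, and it needs neither graphical condensation nor any earlier tiling formula.
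\end{abstract}

\begin{keyword}
Lozenge tilings\sep plane partitions\sep interlacing\sep Vandermonde determinant
\MSC[2010] 05A15, 05B45
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{Intro}

MacMahon's formula for boxed plane partitions \cite{Mac} counts the lozenge tilings of a centrally symmetric hexagon on the triangular lattice. A \emph{lozenge} consists of two unit triangles with a common edge, and a \emph{tiling} of a region is a partition of it into lozenges. A product formula survives when certain holes are made in the hexagon. This happens for a triangle in the center \cite{CEKZ}, and for a triangle \cite{CiucuPP} or a unit bowtie \cite{Eisen} on the axis of a symmetric hexagon. It also happens for a \emph{shamrock}, a triangular core with an oppositely oriented triangular lobe at each vertex, placed in the center \cite{CK} or on the boundary \cite{LaiDent}.

Lai and Rohatgi \cite{LR} and, independently, Ciucu \cite{CiucuAx} showed that a symmetric shamrock may be placed anywhere on the axis of a symmetric hexagon. The proof in \cite{LR} splits the region in two by Ciucu's factorization theorem \cite{CiucuF}. The halves fall into eight families. Their formulas, and those of two auxiliary families, are verified against recurrences from Kuo condensation, with theorems of MacMahon, Proctor and Ciucu as base cases.

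A second route was found later. The bowtie squeezing theorem of Ciucu, Lai and Rohatgi \cite{CLR} replaces a shamrock by a single triangle at the cost of an explicit factor. Byun \cite{Byun} proved a generalization by applying the Lindstr\"om--Gessel--Viennot theorem in six sectors, and noted that squeezing applies to the present regions (see \cite{LaiFlip} for a weighted version). This route gives a ratio of tiling numbers, and the count for the triangle has to be imported from \cite{CiucuPP}.

We show that one elementary computation gives both the ratio and the count. When a row is added to a halved region, the vertical lozenges on its two sides interlace, so the functions in a determinant are replaced by their antidifferences. All the functions that arise are central factorial polynomials. The only determinant to be evaluated is a multiple of Vandermonde's. No formula has to be known in advance, and the eight families need not be distinguished.

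Several of the ideas are borrowed. Summation over interlacing rows is the classical way to count Gelfand--Tsetlin patterns; see \cite{CLP} for the link with tilings. The reduction of a shamrock to a triangle comes from \cite{CLR}. Cutting two regions along a lattice line and comparing the resulting sums term by term is the method of Byun \cite{ByunSh,Byun} and Fulmek \cite{Ful}. What we add is Lemma \ref{stack}, which carries the summation past the lobe and the core on the axis.

Section \ref{Statement} states the formula. Section \ref{Background} contains four lemmas, including the factorization theorem with its short proof. Section \ref{ProofMain} derives the formula from them.

\section{Precise statement of main results}\label{Statement}

We draw the lattice with one family of lines horizontal, measure heights in rows, and measure abscissas from the vertical symmetry axis. A lozenge is \emph{vertical} if its short diagonal is horizontal. The weight of a tiling is the product of the weights of its lozenges, which are $1$ unless stated otherwise. We write $\M(R)$ for the total weight of the tilings of $R$.

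Let $x,y,z,m,a,b$ be nonnegative integers with $x\equiv z\pmod 2$. Take the hexagon with sides
\[x+m,\quad y+a+2b,\quad y+m,\quad x+a+2b,\quad y+m,\quad y+a+2b,\]
clockwise from the north, with its southern side at height $0$. Remove the following four triangles:
\begin{itemize}
\item the \emph{bottom lobe}, up-pointing of side $a$, with its base centered on the axis at height $z$;
\item the \emph{core}, down-pointing of side $m$, standing on the apex of the bottom lobe;
\item two \emph{side lobes}, up-pointing of side $b$, whose bases prolong the top of the core to the west and to the east.
\end{itemize}
The remaining region is $HS=HS\begin{pmatrix}x&y&z\\m&a&b\end{pmatrix}$; see Figure \ref{fig}. It has no tilings if $z>2y$, as we check in Section \ref{ProofMain}, so we assume $z\le 2y$.

\begin{figure}[ht]\centering
\begin{tikzpicture}[x=0.45cm,y=0.39cm]
\draw[thick] (-3,0)--(3,0)--(5,4)--(2,10)--(-2,10)--(-5,4)--cycle;
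\fill[gray] (-1,2)--(1,2)--(0,4)--cycle;
\fill[gray] (0,4)--(1,6)--(-1,6)--cycle;
\fill[gray] (1,6)--(2,6)--(1.5,7)--cycle;
\fill[gray] (-1,6)--(-2,6)--(-1.5,7)--cycle;
\draw[dotted] (0,-0.5)--(0,10.5) (5,4)--(6,6);
\begin{scope}[shift={(14,2)}]
\draw[thick] (-4,0)--(4,0)--(5,2)--(1,10)--(-1,10)--(-5,2)--cycle;
\fill[gray] (-3,2)--(3,2)--(0,8)--cycle;
\draw[dotted] (0,-0.5)--(0,10.5) (5,2)--(6,4);
\end{scope}
\draw[dashed] (-6,6)--(21,6);
\end{tikzpicture}
\caption{The region $HS$ for $x=y=z=m=a=2$, $b=1$, and the region with one triangular hole to which it is compared. Both will be cut along the dashed line.}\label{fig}
\end{figure}

The unit triangles of $HS$ that are bisected by the axis form an \emph{upper chain} of length $2y+2b-z$ above the core and a \emph{lower chain} of length $z$ below the bottom lobe. For $e\in\{0,1\}$, the \emph{halved hexagon} $R_e$ consists of the unit triangles of $HS$ east of the axis, together with the upper chain if $m+e$ is odd and the lower chain if $a+e$ is odd. In $R_e$, vertical lozenges on the axis have weight $\frac12$.

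Write $(u)_k=u(u+1)\cdots(u+k-1)$, and put
\[I(r)=\{0,1,\dots,r-1\},\qquad I_e(r)=\{k\in I(r): k\equiv e \!\!\pmod 2\}.\]
For a finite set $S$ let $r+S=\{r+k:k\in S\}$ and $\Pi(S)=\prod_{k\in S}(k+1)_m$. We use the abbreviations
\begin{gather*}
n=m+a+2b,\qquad d=2y-z,\qquad N=y+n,\\
\alpha=\tfrac{x+z}{2}+a+b,\qquad \beta=\tfrac{x+d}{2}+b,
\end{gather*}
and the sets
\begin{gather*}
J=I_e(d),\qquad K=I(a)\cup\big(a+I_e(z)\big),\\
L=I_{d+e}(d)\cup\big(d+I(n)\big)\cup\big(d+n+I_e(z)\big).
\end{gather*}
The set $L$ has $N$ elements $k_0<\dots<k_{N-1}$, all less than $2N$. Define
\begin{align}
\Phi_e&=\frac{\Pi(I(\alpha))\,\Pi(2b+J)}{\Pi(I(\beta))\,\Pi(K)}
\prod_{j=0}^{b-1}\frac{j!\,(m+j+1)_j\,\big(j+\frac{m+1}{2}\big)^e}{(2j+e)!},\label{Phi}\\
\Psi_e&=\prod_{i=0}^{N-1}\frac{\big(i+\frac{x+1}{2}\big)^{1-e}\,\Gamma\big(\frac{x+1+e+k_i}{2}\big)}{k_i!\,\Gamma\big(N+\frac{x+1-e-k_i}{2}\big)}
\prod_{0\le i<j<N}\frac{(x+1+i+j)(k_j-k_i)}{2}.\label{Psi}
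\end{align}

\begin{thm}\label{halfthm}
For $e\in\{0,1\}$ we have $\M(R_e)=\Phi_e\Psi_e$.
\end{thm}

\begin{thm}\label{mainthm}
For all nonnegative integers $x,y,z,m,a,b$ with $x\equiv z\pmod 2$ and $z\le 2y$,
\begin{equation}\label{maineq}
\M\left(HS\begin{pmatrix}x&y&z\\m&a&b\end{pmatrix}\right)=2^{y+b}\M(R_0)\M(R_1)=2^{y+b}\,\Phi_0\Psi_0\,\Phi_1\Psi_1 .
\end{equation}
\end{thm}

\begin{rmk}
Up to forced lozenges, $R_1$ and $R_0$ are the regions called
\[H_i\begin{pmatrix}\lceil x/2\rceil&\lfloor z/2\rfloor&\lfloor d/2\rfloor\\ \lfloor m/2\rfloor&\lfloor a/2\rfloor&b\end{pmatrix}
\quad\text{and}\quad
H_j\begin{pmatrix}\lfloor x/2\rfloor&\lceil z/2\rceil-1&\lceil d/2\rceil\\ \lceil m/2\rceil&\lceil a/2\rceil&b\end{pmatrix}\]
in \cite{LR}. Here $(i,j)$ is $(1,4)$, $(3,2)$, $(5,8)$ or $(7,6)$ according as $(a,m)$ is (odd, odd), (even, even), (even, odd) or (odd, even). Thus Theorem \ref{mainthm} contains the eight cases of \cite[Theorem 2.13]{LR}. (In the arXiv version of that theorem, each upper left entry is printed as the length of the northern side, that is, with the lower left entry added to it.)

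Theorem \ref{halfthm} takes the place of \cite[Theorems 2.5--2.12]{LR}, with the factors grouped differently. For the parameters of Figure \ref{fig} it gives $\M(R_0)=50\cdot 8=400$, as does \cite[Theorem 2.6]{LR}.
\end{rmk}

\section{Preliminaries}\label{Background}

The first lemma and its proof are due to Ciucu \cite[Theorem 1.2]{CiucuF}.

\begin{lem}[Ciucu's factorization]\label{factor}
Let $R$ be a region symmetric about the axis, and let $\tau_1,\dots,\tau_{2r}$ be its unit triangles on the axis, from top to bottom. Let $R^+$ consist of the triangles east of the axis, the up-pointing $\tau_i$ with $i$ odd, and the down-pointing $\tau_i$ with $i$ even. Let $R^-$ be the rest of $R$. In $R^+$ and $R^-$, give weight $\frac12$ to vertical lozenges on the axis. Then $\M(R)=2^r\M(R^+)\M(R^-)$.
\end{lem}

\begin{proof}
In a tiling of $R$, mark each vertical lozenge on the axis as eastern or western, with weight $\frac12$ for either choice. Put $\sigma_i=1$ if the lozenge covering $\tau_i$ extends to the east or is marked eastern, and $\sigma_i=-1$ otherwise.

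Fix an odd $i$. If $\tau_i$ lies in a marked lozenge, change the mark. Otherwise, starting at $\tau_i$, follow alternately the lozenges of the tiling and of its mirror image. This traces a symmetric simple cycle, which meets the axis in exactly one other triangle $\tau_j$. The triangles inside the cycle are tiled among themselves, so an even number of them lie on the axis, and $j$ is even. Replace the tiling by its mirror image along the cycle. We have defined a weight-preserving involution that changes $\sigma_i$ and no other sign of odd index. Hence the $2^r$ choices of these signs have equal total weight.

Let $\chi_i$ be $1$ or $-1$ according as $\tau_i$ points up or down, and choose $\sigma_i=\chi_i$ for all odd $i$. The eastern lozenges cover equally many triangles of each orientation, and so do the western ones. By symmetry $\sum_i\sigma_i\chi_i=0$, which forces $\sigma_j=-\chi_j$ for all even $j$. The marked tilings with these signs are the pairs of tilings of $R^+$ and $R^-$.
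\end{proof}

A \emph{row} is a possibly empty horizontal strip of unit triangles whose eastern edge rises to the northeast. It is \emph{opening} if its western edge rises to the northwest, and \emph{neutral} otherwise. A \emph{stack} is a pile of rows with collinear eastern edges, the bottom of each row being contained in the top of the row below. Vertical lozenges on the axis have weight $\frac12$ in a stack.

We name a horizontal unit segment by the abscissa of its midpoint. Given a set $U$ of segments on top of a stack $Q$, remove the down-pointing unit triangles under them, called \emph{dents}, and let $Q(U)$ be the total weight of the tilings of what is left. An opening row has one extra down-pointing triangle and a neutral row has none. So $Q(U)=0$ unless $|U|$ equals the number $r$ of opening rows. We write $Q\sim(f_1,\dots,f_r)$ if
\[Q(U)=\det\big(f_i(u_j)\big)\qquad\text{for all }U=\{u_1<\dots<u_r\}.\]
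A stack without rows corresponds to the empty list. Let $\delta F(u)=F(u+\frac12)-F(u-\frac12)$.

\begin{lem}\label{row}
Suppose that $Q\sim(f_1,\dots,f_r)$ and $\delta F_i=f_i$ for all $i$. Let the stack $Q'$ be $Q$ with one more row, whose bottom begins at abscissa $w$.
\begin{enumerate}
\item[(a)] If the row is opening and $w\ge0$, then $Q'\sim(1,F_1,\dots,F_r)$.
\item[(b)] If it is neutral, $w\ge0$, and $F_i(w)=0$ for all $i$, then $Q'\sim(F_1,\dots,F_r)$.
\item[(c)] If it is neutral, $w=-\frac12$, and $F_i(-\frac12)+F_i(\frac12)=0$ for all $i$, then again $Q'\sim(F_1,\dots,F_r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Classify the tilings counted by $Q'(U)$ by the set $V=\{v_1<\dots<v_r\}$ of positions at which vertical lozenges enter the new row from below. The rest of the row can be tiled, and then uniquely, exactly when it falls into strips with an even number of triangles each. For an opening row and a neutral row, respectively, this means
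\[u_0<v_1<u_1<\dots<v_r<u_r\qquad\text{and}\qquad w<v_1<u_1<\dots<v_r<u_r.\]
The $v_j$ range independently, so we may sum $\det(f_i(v_j))$ column by column. Summing $f_i(v)$ over $u_{j-1}<v<u_j$ gives $F_i(u_j)-F_i(u_{j-1})$.

In (a), the same matrix results from that of $(1,F_1,\dots,F_r)$ by taking differences of consecutive columns and expanding along the first row. In (b), the first column sums to $F_i(u_1)-F_i(w)$. In (c), the term $v_1=0$ has weight $\frac12$, so that column sums to $F_i(u_1)-\frac12\big(F_i(-\frac12)+F_i(\frac12)\big)$. In both cases it equals $F_i(u_1)$, and adding each column in turn to the next finishes the proof.
\end{proof}

We apply this to the classical central factorial polynomials
\[c_k(u)=\big(u-\tfrac{k-1}{2}\big)_k,\qquad p_k(u)=\frac{c_k(u)}{k!},\qquad q_k(u)=\frac{p_k(u-\frac12)+p_k(u+\frac12)}{2}.\]
We have $p_0=q_0=1$. For $k\ge1$, the identity $c_k(u\pm\frac12)=(u\pm\frac k2)c_{k-1}(u)$ gives
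\begin{equation}\label{pq}
\begin{gathered}
\delta p_k=p_{k-1},\qquad \delta q_k=q_{k-1},\qquad q_k(u)=\frac{u\,c_{k-1}(u)}{k!},\\
p_k(-\tfrac12)+p_k(\tfrac12)=2q_k(0)=0.
\end{gathered}
\end{equation}

Call a polynomial of degree $k$ \emph{standard} if it is $u^k/k!$ plus a combination of $u^{k-2},u^{k-4},\dots$. Both $p_k$ and $q_k$ are standard. For a finite set $S$ of nonnegative integers put
\[D_S(U)=\det\big(u^k/k!\big)_{k\in S,\,u\in U},\]
with both sets in increasing order, and $D_S(U)=0$ if $|U|\ne|S|$. The set $K$ contains $k-2$ whenever it contains $k\ge2$. So row operations give
\begin{equation}\label{standard}
\det\big(g_k(u)\big)_{k\in K,\,u\in U}=D_K(U)\quad\text{if each $g_k$ is standard of degree $k$.}
\end{equation}

A \emph{zigzag} is a sequence of rows whose western edges form a path alternating either between the abscissas $0$ and $\frac12$ (a \emph{plain} zigzag) or between $0$ and $-\frac12$ (a \emph{weighted} zigzag). Its rows are alternately opening and neutral. In the next lemma $z,a,m,d$ are arbitrary nonnegative integers.

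\begin{lem}\label{stack}
Let the stack $Q$ consist of a zigzag of $z$ rows, whose last row (if any) is opening exactly when $e=0$, followed by $a$ opening rows east of the axis. Put $K=I(a)\cup(a+I_e(z))$.
\begin{enumerate}
\item[(a)] We have $Q(U)=D_K(U)$.
\end{enumerate}
Suppose further that the top of $Q$ begins at a point $O$ of the axis.
\begin{enumerate}
\item[(b)] Let $Q'$ be $Q$ followed by $m$ neutral rows whose western edges form a straight segment starting at $O$. Then
\[Q'(U)=D_K(U)\prod_{u\in U}c_m(u)\prod_{k\in K}\frac{k!}{(k+m)!}.\]
\item[(c)] Let $Q'$ be $Q$ followed by a zigzag of $d$ rows starting at $O$, plain if $e=0$ and weighted if $e=1$. Then $Q'\sim(f_k)_{k\in I_{d+e}(d)\cup(d+K)}$, where $f_k=q_k$ if $e=0$ and $f_k=p_k$ if $e=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Use $f_k=q_k$ for a plain zigzag and $f_k=p_k$ for a weighted one. Suppose a stack corresponds to $(f_k)_{k\in S}$, and add a row of that zigzag or an opening row east of the axis. By Lemma \ref{row} and \eqref{pq}, the set $S$ becomes $1+S$ if the row is neutral and $\{0\}\cup(1+S)$ if it is opening. Thus \emph{each opening row contributes one index, equal to the number of rows above it}.

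The indices of $Q$ form the set $K$, so (a) follows from \eqref{standard}. By \eqref{standard} again, $Q\sim(g_k)_{k\in K}$ for \emph{any} standard polynomials $g_k$ of degree $k$.

For (c), take $g_k$ to be the $f_k$ of the statement. The $i$-th new row is opening exactly when $i\equiv e\pmod 2$, and then it contributes the index $d-i$.

For (b), put $g_{k,i}=p_{k+i}$ if $k$ is even and $g_{k,i}=q_{k+i}$ if $k$ is odd. Since $c_i$ divides $c_{i+2},c_{i+4},\dots$, it divides every $g_{k,i}$. The bottom of the $i$-th new row begins at $\frac{i-1}{2}$, a root of $c_i$. So Lemma \ref{row}(b) leads in $m$ steps from $Q\sim(g_{k,0})_{k\in K}$ to $Q'\sim(g_{k,m})_{k\in K}$. Finally, $g_{k,m}$ is $\frac{k!}{(k+m)!}c_m$ times a standard polynomial of degree $k$, and \eqref{standard} applies.
\end{proof}

The last lemma is a special case of Krattenthaler's \cite[Lemma 3]{Kra}.

\begin{lem}\label{det}
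For all $s,t_0,\dots,t_{N-1}$,
\[\det_{0\le i,j<N}\big((s+t_i)_j\,(s+j+1-t_i)_{N-1-j}\big)=\prod_{0\le i<j<N}(2s+i+j)(t_j-t_i).\]
\end{lem}

\begin{proof}
Each column lists the values at $t_0,\dots,t_{N-1}$ of a polynomial of degree $N-1$. So the determinant is $\prod_{i<j}(t_j-t_i)$ times a factor independent of the $t_i$. At $t_i=-s-i$ this product is $\prod_j(-1)^jj!$, and the matrix is triangular with diagonal entries $(-1)^jj!\,(2s+2j+1)_{N-1-j}$.
\end{proof}

\section{Proof of the main theorems}\label{ProofMain}

Two observations identify the stacks that occur. First, $r$ consecutive dents force $r-1$ vertical lozenges between them, then $r-2$ in the next row, and so on. They therefore have the same effect as removing the down-pointing triangle of side $r$ beneath them. We use this only east of the axis, where the forced lozenges have weight $1$.

Second, the top triangle of the lower chain points down exactly when $a$ is odd, and it belongs to $R_e$ exactly when $a+e$ is odd. So below the bottom lobe, the western boundary of $R_e$ is that of a zigzag whose last row is opening exactly when $e=0$. The same holds above the core once the region is turned upside down.

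\begin{proof}[Proof of Theorem \ref{halfthm}]
Let $C_e$ be the halved hexagon of index $e$ in $HS\begin{pmatrix}x&y&z\\0&n&0\end{pmatrix}$, whose only hole is a triangle of side $n$ (Figure \ref{fig}, right).

\medskip
\emph{Step 1: $\M(C_e)=\Psi_e$.} Prolong the southeastern side of $C_e$ to the height of the northern side. This adds a down-pointing triangle of side $N$ and produces the stack of Lemma \ref{stack}(c), with $n$ in place of $a$. The added triangle is removed again by the dents $s,s+1,\dots,s+N-1$, where $s=\frac{x+1}{2}$. Hence
\[\M(C_e)=\det_{0\le i,j<N}\big(f_{k_i}(s+j)\big).\]
Put $t_i=\frac{k_i+e}{2}$. For both values of $e$ and for $u>0$, we have $k_i!\,f_{k_i}(u)=u^{1-e}\,\Gamma(u+t_i)/\Gamma(u+1-t_i)$, where $1/\Gamma$ is zero at the poles of $\Gamma$. Therefore
\[f_{k_i}(s+j)=(s+j)^{1-e}\cdot\frac{\Gamma(s+t_i)}{k_i!\,\Gamma(s+N-t_i)}\cdot(s+t_i)_j\,(s+j+1-t_i)_{N-1-j}.\]
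Take the first factor out of column $j$ and the second out of row $i$. Lemma \ref{det} then gives \eqref{Psi}.

\medskip
\emph{Step 2: $\M(R_e)=\Phi_e\M(C_e)$.} Cut $R_e$ at height $z+a+m$ and $C_e$ at height $z+a$. In both regions the hole occupies the cutting line up to abscissa $\frac m2+b$. In both, the southeastern and northeastern sides, prolonged if necessary, meet this line at $\frac m2+\alpha$ and $\frac m2+\beta$. So the lower and upper parts share the segments
\[\lambda_i=\tfrac{m+1}{2}+i\qquad\text{with } b\le i<\min(\alpha,\beta).\]
Classify the tilings of either region by the set $W$ of shared segments that are \emph{not} crossed by a vertical lozenge, and put
\[U=\{\lambda_i:b\le i<\alpha\}\setminus W,\qquad V=\{\lambda_i:b\le i<\beta\}\setminus W.\]
Prolonging the southeastern side to the cutting line makes the lower part a stack with dents $U$. Likewise the upper part, turned upside down, becomes a stack with dents $V$. In $R_e$ we also fill in the side lobe and replace it by the further dents $\Lambda=\{\lambda_0,\dots,\lambda_{b-1}\}$.

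Apply Lemma \ref{stack}(b) to the lower part of $R_e$, and Lemma \ref{stack}(a) to its upper part, with $(d+2b,0)$ in place of $(z,a)$. Apply (a) to the lower part of $C_e$, and (b) to its upper part, with $(d,0,m+2b)$ in place of $(z,a,m)$. This gives
\begin{align}
\M(R_e)&=\sum_W D_K(U)\,\frac{\prod_{u\in U}c_m(u)}{\Pi(K)}\cdot D_{I_e(d+2b)}(\Lambda\cup V),\label{sumR}\\
\M(C_e)&=\sum_W D_K(U)\cdot D_J(V)\prod_{v\in V}c_{m+2b}(v)\prod_{k\in J}\frac{k!}{(k+m+2b)!}.\label{sumC}
\end{align}
For $X=\{x_1<x_2<\cdots\}$ with $|X|=|I_e(r)|$, Vandermonde's formula reads
\begin{equation}\label{vdm}
D_{I_e(r)}(X)=\frac{\prod_i x_i^e\,\prod_{i<j}(x_j^2-x_i^2)}{\prod_{k\in I_e(r)}k!}.
\end{equation}
Since $I_e(d+2b)=I_e(2b)\cup(2b+J)$ and $\prod_{\lambda\in\Lambda}(v^2-\lambda^2)=c_{m+2b}(v)/c_m(v)$, it follows that
\[D_{I_e(d+2b)}(\Lambda\cup V)=D_{I_e(2b)}(\Lambda)\,D_J(V)\prod_{v\in V}\frac{c_{m+2b}(v)}{c_m(v)}\prod_{k\in J}\frac{k!}{(k+2b)!}.\]
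So each term of \eqref{sumR} is the corresponding term of \eqref{sumC} multiplied by
\[\frac{\prod_{u\in U}c_m(u)}{\prod_{v\in V}c_m(v)}\cdot\frac{\Pi(2b+J)}{\Pi(K)}\cdot D_{I_e(2b)}(\Lambda).\]
As $c_m(\lambda_i)=(i+1)_m$, the first fraction equals $\Pi(I(\alpha))/\Pi(I(\beta))$ for every $W$. As $\lambda_j^2-\lambda_i^2=(j-i)(m+1+i+j)$, formula \eqref{vdm} shows that $D_{I_e(2b)}(\Lambda)$ is the product over $j$ in \eqref{Phi}. The multiplier is therefore $\Phi_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Apply Lemma \ref{factor} to $HS$, which has $2(y+b)$ unit triangles on the axis. Orientations alternate along each chain, so each chain lies entirely in $R^+$ or entirely in $R^-$. The bottom triangle of the upper chain points up exactly when $m$ is odd, and the top triangle of the lower chain points down exactly when $a$ is odd. So two nonempty chains go to the same side exactly when $a\equiv m\pmod 2$. Hence $R^+$ and the mirror image of $R^-$ are $R_0$ and $R_1$ in some order. This proves the first equality in \eqref{maineq}, and Theorem \ref{halfthm} gives the second.
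\end{proof}

Finally, suppose that the shamrock fits in the hexagon with $z>2y$. The hexagon then has fewer than $2b$ rows above the core, each with an excess of at most one up-pointing triangle, and the side lobes remove an excess of $2b$. So this part of $HS$ has more down-pointing than up-pointing triangles. Lozenges entering it from below cover only up-pointing ones, and hence $\M(HS)=0$.

\end{document}
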